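\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent {\it Proof.}}{\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jp}{\langle p\rangle}

\begin{document}

\title{\bf Gap solitons in a two-dimensional separable periodic potential
as regular perturbations of coupled-mode solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dohnal, Pelinovsky and Schneider on
{\em gap solitons} in the first band gap of a two-dimensional separable periodic
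potential. The elliptic problem is lifted to an integral equation in a {\em fixed}
Banach algebra of two-scale functions. The small parameter enters this equation only
through a linear operator that converges in norm, and the limiting equation is exactly
the {\em coupled-mode system}. Persistence of non-degenerate reversible solutions then
follows from one application of the Implicit Function Theorem, with no
Lyapunov--Schmidt reduction and no correction terms. The uniform error bound improves
from $\epsilon^{1/3}$ to $\epsilon^{1/2}$. A separate argument shows that existence and
the error bound hold without reversibility.
\end{abstract}

\section{Introduction}

A medium that is both periodic and nonlinear can trap waves at frequencies for which no
linear wave propagates. This happens for light in photonic lattices and for
Bose--Einstein condensates in optical lattices. The usual model for both is the
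Gross--Pitaevskii equation $iE_t=-\nabla^2E+V(x)E+\sigma|E|^2E$ with $\sigma=\pm1$.
Its standing waves $E=\phi(x)e^{-i\omega t}$ solve
\begin{equation}\label{stationary}
-\nabla^2\phi+V(x)\phi+\sigma|\phi|^2\phi=\omega\phi,\qquad x\in\R^2 .
\end{equation}
Localized solutions with $\omega$ in a spectral gap of $-\nabla^2+V$ are called
{\em gap solitons}. Their existence can be proved variationally \cite{Pankov}. Their
shape near a band edge is described by coupled-mode equations for the envelopes of
finitely many Bloch modes.

Dohnal, Pelinovsky and Schneider \cite{DPS} justified this description for the potentials
\begin{equation}\label{separable}
V=\eta V_0,\qquad V_0(x)=W(x_1)+W(x_2),
\end{equation}
where $W$ is real, bounded, piecewise continuous, even and $2\pi$-periodic. We keep these
assumptions throughout. They take $\eta=\eta_0+\epsilon$, where $\eta_0$ is the amplitude
at which the first gap opens, and look for solutions that satisfy one of the
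{\em reversibility} constraints
\begin{align}
\phi(x_1,x_2)&=s_1\bar\phi(-x_1,x_2)=s_2\bar\phi(x_1,-x_2),\label{rev1}\\
\phi(x_1,x_2)&=s_1\bar\phi(x_2,x_1)=s_2\bar\phi(-x_2,-x_1),\label{rev2}
\end{align}
with $s_1,s_2=\pm1$. Their main result consists of Theorems 2 and 3 and Corollaries 2
and 3 of \cite{DPS}, in the numbering of the arXiv version. It says that every
non-degenerate reversible solution of three coupled-mode equations generates a reversible
gap soliton, and approximates $\epsilon^{-1/2}\phi$ uniformly with error
$\mathcal{O}(\epsilon^{1/3})$.

The proof in \cite{DPS} expands $\phi$ in all Bloch modes and controls their products by
an estimate from \cite{BSTU}. A Lyapunov--Schmidt reduction removes the quasi-momenta
outside small disks, and the truncated system that remains is solved in a second step.
Later proofs for related problems retain this splitting into near and far frequencies.
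Dohnal and Uecker \cite{DU} treat smoother non-separable potentials in Sobolev norms.
Ilan and Weinstein \cite{IW} combine the splitting with a multiple-scale expansion for
smooth potentials. In \cite{DP,DR,DW} it is organized as a nested fixed-point argument,
and it is used again in the recent construction of Dirac solitons \cite{BDDT}.

We show that the splitting is unnecessary. Put $\delta=\sqrt\epsilon$. We seek
$\phi(x)=\delta\,U(x,\delta x)$, where $U(x,y)$ is periodic in $x$ and solves
\begin{equation}\label{main-eq}
U+G_\delta N(U)=0,\qquad N(U)=\sigma|U|^2U .
\end{equation}
Neither $N$ nor the function space depends on $\delta$. The linear operator $G_\delta$
satisfies $\|G_\delta-G_0\|\le C\delta$, and for $\delta=0$ equation \eqref{main-eq} is
the coupled-mode system. The whole proof therefore consists of one linear estimate and
the standard Implicit Function Theorem. It gives the error $\mathcal{O}(\epsilon^{1/2})$,
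which is the rate found numerically in \cite{DPS}. For related problems this rate was
reached in \cite{DR,DW,IW}.

The ingredients have precedents. Our resolvent estimate is of the kind proved by Birman
and Suslina \cite{BS} at the edge of an internal gap. The folding operator in the
definition of $G_\delta$ is a rescaled Bloch transform, and corresponds to the two-scale
interpolation used for linear problems by Cooper, Kamotski and Smyshlyaev \cite{CKS}.
Friesecke and Pego \cite{FP} obtained long solitary waves in lattices from a fixed-point
equation with a norm-convergent Fourier multiplier. The use of reversibility to remove
the kernel comes from \cite{DPS}. Our contribution is the formulation \eqref{main-eq},
which makes the argument of \cite{FP} available for a periodic potential of finite
amplitude. No result of these papers is used in the proofs.

Section \ref{S:modes} identifies the resonant modes. Section \ref{S:cme} introduces the
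coupled-mode equations and proves the resolvent estimate. Section \ref{S:twoscale}
constructs $G_\delta$, and Section \ref{S:rev} completes the proof of the main theorem.
The later sections are supplements. Section \ref{S:norev} removes the reversibility
assumption, Section \ref{S:ext} recovers the intermediate reduction theorems of
\cite{DPS}, and Section \ref{S:gen} comments on other settings.

\section{Resonant modes of separable potentials}\label{S:modes}

Let $\rho_1(k)\le\rho_2(k)\le\dots$ be the eigenvalues of
$$
-u''+\eta_0W(x)u=\rho u,\qquad u(x+2\pi)=e^{2\pi ik}u(x).
$$
We use three textbook facts.
\begin{itemize}
\item[(F1)] Each $\rho_n$ is continuous, even and $1$-periodic. On $[0,\frac12]$ it is
strictly increasing for odd $n$ and strictly decreasing for even $n$
\cite[Theorem XIII.89]{RS}.
\item[(F2)] The trace $D(\rho)$ of the monodromy matrix is an entire function, and
$D(\rho_n(k))=2\cos2\pi k$ \cite[Chapters 1 and 2]{Eastham}.
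\item[(F3)] If self-adjoint operators with a common domain depend polynomially on real
parameters, then a simple isolated eigenvalue and its spectral projection depend
analytically on them. The projection, being a contour integral of the resolvent, is
analytic as an operator into the domain \cite[Chapter VII]{Kato}.
\end{itemize}
Set $\lambda_1=\rho_1(0)$, $\mu_1=\rho_1(\frac12)$ and $\mu_2=\rho_2(\frac12)$. As in
\cite{DPS}, the value $\eta_0$ is assumed to satisfy the resonance condition
\begin{equation}\label{resonance}
\lambda_1+\mu_2=2\mu_1=:\omega_0 .
\end{equation}
Then $\mu_2-\mu_1=\mu_1-\lambda_1$, and (F1) gives
\begin{equation}\label{order}
\lambda_1<\mu_1<\mu_2<\rho_2(0)\le\rho_n(k)\qquad\text{for all } n\ge3,\ k\in\R .
\end{equation}
Thus $\lambda_1,\mu_1,\mu_2$ are simple. Let $\psi_1,\varphi_1,\varphi_2$ be the
corresponding real eigenfunctions, normalized in $L^2(-2\pi,2\pi)$. The three
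{\em resonant modes}
$$
\Phi_1=\psi_1(x_1)\varphi_2(x_2),\qquad \Phi_2=\varphi_2(x_1)\psi_1(x_2),\qquad
\Phi_3=\varphi_1(x_1)\varphi_1(x_2)
$$
are functions on the torus $\PP=\R^2/4\pi\Z^2$. Its dual lattice is
$\Lambda=\frac12\Z^2$, with fundamental cell $\BB=[-\frac14,\frac14]^2$.

With $\eta=\eta_0+\epsilon$, $\omega=\omega_0+\epsilon\Omega$ and
$\phi=\sqrt\epsilon\,\Phi$, problem \eqref{stationary} becomes
\begin{equation}\label{bif}
L_\epsilon\Phi+\epsilon N(\Phi)=0,\qquad
L_\epsilon=-\nabla^2+\eta_0V_0-\omega_0+\epsilon(V_0-\Omega).
\end{equation}
By a {\em localized solution} of \eqref{bif} we mean a continuous solution in
$H^2_{\rm loc}(\R^2)$ that tends to zero at infinity.

For $k\in\BB$, let
$$
L_\epsilon(k)=e^{-ik\cdot x}L_\epsilon e^{ik\cdot x}:\ H^2(\PP)\to L^2(\PP).
$$
This operator is self-adjoint in $L^2(\PP)$, has compact resolvent, and is a polynomial
in $(k,\epsilon)$. It preserves the orthogonal decomposition of $L^2(\PP)$ into the four
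spaces
$$
L^2_\kappa=\{f:\ f(x+2\pi l)=e^{2\pi i\kappa\cdot l}f(x)\ \text{for all }l\in\Z^2\},
\qquad \kappa\in\{0,\tfrac12\}^2 .
$$
The modes $\Phi_1,\Phi_2,\Phi_3$ lie in three different spaces $L^2_\kappa$, so they are
orthonormal. We write $P_j$ for the orthogonal projection onto $\Phi_j$.

\begin{lemma}\label{L:modes}
The operator $L_0(k)$ is invertible for $k\in\BB\setminus\{0\}$, and the kernel of
$L_0(0)$ is spanned by $\Phi_1,\Phi_2,\Phi_3$. Moreover,
$$
\alpha_1:=\tfrac12\rho_1''(0)>0,\qquad \alpha_2:=\tfrac12\rho_2''(\tfrac12)>0,\qquad
\alpha_3:=\tfrac12\rho_1''(\tfrac12)<0 .
$$
\end{lemma}

\begin{proof}
By separation of variables, the eigenvalues of $L_0(k)$ in $L^2_\kappa$ are
$\rho_{n_1}(\xi_1)+\rho_{n_2}(\xi_2)-\omega_0$, where $\xi=\kappa+k$. We apply (F1),
\eqref{resonance} and \eqref{order}. If $n_1=n_2=1$, the eigenvalue is non-positive, and
it vanishes only for $\xi=(\frac12,\frac12)$. If $n_2\ge2$, it is non-negative, and it
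vanishes only for $(n_1,n_2)=(1,2)$ and $\xi=(0,\frac12)$. The case $n_1\ge2$ is
symmetric. All three zeros have $k=0$, which proves the first assertion.

At each of the three points that define the $\alpha_j$, the band function is analytic by
(F3) and has an extremum by (F1). Differentiating (F2) twice there gives
$D'(\rho_n)\rho_n''=\pm8\pi^2$. Hence $\rho_n''\ne0$, and (F1) determines the sign.
\end{proof}

\section{Coupled-mode equations}\label{S:cme}

Put $\beta_1=\int_\PP V_0\Phi_1^2\,dx=\int_\PP V_0\Phi_2^2\,dx$ and
$\beta_2=\int_\PP V_0\Phi_3^2\,dx$, and define
\begin{align*}
m_1(p)&=\beta_1-\Omega+\alpha_1p_1^2+\alpha_2p_2^2,\\
m_2(p)&=\beta_1-\Omega+\alpha_2p_1^2+\alpha_1p_2^2,\\
m_3(p)&=\beta_2-\Omega+\alpha_3(p_1^2+p_2^2).
\end{align*}
To envelopes $A=(A_1,A_2,A_3)$ on $\R^2$ we attach the two-scale function
$$
U_A(x,y)=\sum_{j=1}^3A_j(y)\Phi_j(x).
$$
The {\em coupled-mode equations} are
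\begin{equation}\label{cme}
m_j(-i\nabla_y)A_j+N_j(A)=0,\qquad N_j(A)=\int_\PP\Phi_j\,N(U_A)\,dx,\qquad j=1,2,3 .
\end{equation}
A product of four resonant modes is antiperiodic in $x_1$ or $x_2$ unless each mode
occurs an even number of times. Therefore
$$
N_j(A)=\sigma\Big[\gamma_{jj}|A_j|^2A_j+\sum_{l\ne j}\gamma_{jl}
\big(2|A_l|^2A_j+A_l^2\bar A_j\big)\Big],\qquad
\gamma_{jl}=\int_\PP\Phi_j^2\Phi_l^2\,dx,
$$
and \eqref{cme} is the differential coupled-mode system of \cite{DPS}.

We assume that $\Omega$ lies inside the band gap of \eqref{cme}. By Lemma \ref{L:modes}
this means $\beta_2<\Omega<\beta_1$, and then
\begin{equation}\label{gap}
c\jp^2\le|m_j(p)|\le C\jp^2,\qquad \jp=(1+|p|^2)^{1/2}.
\end{equation}
Here and below $c$ and $C$ are positive constants independent of $\epsilon=\delta^2$.

The next lemma contains all the spectral information we need. It compares the operators
$$
g_\delta(p)=\begin{cases}\epsilon L_\epsilon(\delta p)^{-1},&\delta p\in\BB,\\
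0,&\delta p\notin\BB,\end{cases}
\qquad\text{and}\qquad g_0(p)=\sum_{j=1}^3\frac{P_j}{m_j(p)} .
$$

\begin{lemma}\label{L:res}
For small $\delta>0$, the operator $g_\delta(p)$ is well defined for all $p\in\R^2$. In
the norm of operators from $L^2(\PP)$ to $H^2(\PP)$,
\begin{equation}\label{res}
\|g_\delta(p)-g_0(p)\|\le C\delta\jp^{-1},\qquad \|g_\delta(p)\|\le C\jp^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
If $\delta p\notin\BB$, then $\jp^{-1}\le4\delta$ and \eqref{res} follows from
\eqref{gap}. Let $k=\delta p\in\BB$, and put
$h=(\epsilon+|k|^2)^{1/2}=\delta\jp\le1$. It suffices to prove
\begin{equation}\label{res2}
L_\epsilon(k)^{-1}=\sum_{j=1}^3\frac{P_j}{\epsilon\,m_j(p)}+\mathcal{O}(h^{-1}).
\end{equation}
Indeed, multiplication by $\epsilon$ gives the first bound in \eqref{res}, and the second
follows because $\delta\le\jp^{-1}$.

Suppose that $h\le h_0$, where $h_0$ is a small constant. We apply (F3) in the space
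$L^2_\kappa$ that contains $\Phi_j$. The simple eigenvalue zero of $L_0(0)$ continues to
an eigenvalue $\nu_j(k,\epsilon)$ of $L_\epsilon(k)$, with projection
$\tilde P_j=P_j+\mathcal{O}(h)$. The function $\nu_j(k,0)+\omega_0$ is the sum of two
band functions found in Lemma \ref{L:modes}, and
$\partial_\epsilon\nu_j(0,0)=\int_\PP(V_0-\Omega)\Phi_j^2\,dx=m_j(0)$. Taylor's formula
and \eqref{gap} give
$$
\nu_j=\epsilon\,m_j(p)+\mathcal{O}(h^3),\qquad |\epsilon\,m_j(p)|\ge ch^2 .
$$
Hence $\nu_j\neq0$ and $\tilde P_j/\nu_j=P_j/(\epsilon m_j)+\mathcal{O}(h^{-1})$. Let
$\tilde P=\sum_j\tilde P_j$. The operator $L_\epsilon(k)+\tilde P$ is invertible at
$(k,\epsilon)=0$, so it has a uniformly bounded inverse for $h\le h_0$. Now \eqref{res2}
follows from
$$
L_\epsilon(k)^{-1}=\sum_{j=1}^3\frac{\tilde P_j}{\nu_j}
+\big(L_\epsilon(k)+\tilde P\big)^{-1}(I-\tilde P).
$$

Suppose that $h\ge h_0$. For small $\epsilon$, the point $k$ lies in the compact set
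$\{k\in\BB:|k|\ge h_0/2\}$. There $L_0(k)^{-1}$ is uniformly bounded by Lemma
\ref{L:modes}, and so is $L_\epsilon(k)^{-1}$ for small $\epsilon$. The sum in
\eqref{res2} is bounded as well, so \eqref{res2} holds.
\end{proof}

\section{Two-scale integral equation}\label{S:twoscale}

We write functions on $\PP\times\R^2$ as
$U(x,y)=\int_{\R^2}e^{ip\cdot y}\hat U(x,p)\,dp$, and define the spaces $X$ and $Y$ by
the norms
$$
\|U\|_X^2=\int_{\R^2}\jp^4\|\hat U(\cdot,p)\|^2_{H^2(\PP)}\,dp,\qquad
\|U\|_Y=\int_{\R^2}\|\hat U(\cdot,p)\|_{H^2(\PP)}\,dp .
$$
Thus $X=H^2(\R^2;H^2(\PP))$. The Sobolev and Cauchy--Schwarz inequalities give
\begin{equation}\label{embed}
\sup|U|\le C\|U\|_Y\le C'\|U\|_X .
\end{equation}
By the Riemann--Lebesgue Lemma, each $U\in Y$ is continuous and tends to zero as
$|y|\to\infty$, uniformly in $x$. Since $H^2(\PP)$ is an algebra and
$\jp^2\le2\langle p-q\rangle^2+2\langle q\rangle^2$, Young's inequality yields
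$$
\|UZ\|_Y\le C\|U\|_Y\|Z\|_Y,\qquad
\|UZ\|_X\le C\big(\|U\|_X\|Z\|_Y+\|U\|_Y\|Z\|_X\big).
$$
So $N$ is a continuous cubic polynomial on $X$ and on $Y$, regarded as real spaces.

Let $\cR U(x)=U(x,\delta x)$. For $n\in\Lambda$, the functions $e^{in\cdot y/\delta}$ and
$e^{in\cdot x}$ have the same image under $\cR$. We use this freedom to fold all
frequencies $p$ into the square $\delta^{-1}\BB$, where $g_\delta$ is a rescaled
resolvent. Define
\begin{equation}\label{fold}
\widehat{F_\delta U}(x,p)=\chi_\BB(\delta p)\sum_{n\in\Lambda}e^{in\cdot x}\,
\hat U(x,p+n/\delta),
\end{equation}
where $\chi_\BB$ is the characteristic function of $\BB$, and set
$$
G_\delta=g_\delta(-i\nabla_y)F_\delta,\qquad G_0=g_0(-i\nabla_y).
$$
For $U\in Y$ the series \eqref{fold} converges absolutely in $L^1(\R^2;C(\PP))$, with
norm at most $C\|U\|_Y$. Hence $G_\delta$ is bounded on $Y$.

\begin{lemma}\label{L:G}
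Let $\delta>0$ be small.
\begin{itemize}
\item[(a)] For $U\in Y$ we have $\cR G_\delta U\in H^2_{\rm loc}(\R^2)$ and
$L_\epsilon\cR G_\delta U=\epsilon\cR U$. In particular, if $U\in Y$ solves
\eqref{main-eq}, then $\cR U$ is a localized solution of \eqref{bif}.
\item[(b)] For $U\in X$ we have
$$
\|F_\delta U-U\|_{L^2(\PP\times\R^2)}\le C\delta^2\|U\|_X,\qquad
\|(G_\delta-G_0)U\|_X\le C\delta\|U\|_X .
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) The integral
$\cR G_\delta U=\int e^{i\delta p\cdot x}g_\delta(p)\widehat{F_\delta U}(\cdot,p)\,dp$
converges in $H^2_{\rm loc}$. We have
$L_\epsilon e^{i\delta p\cdot x}=e^{i\delta p\cdot x}L_\epsilon(\delta p)$, and the
squares $\delta^{-1}(\BB+n)$ tile the plane. Therefore
$$
L_\epsilon\cR G_\delta U=\epsilon\cR F_\delta U
=\epsilon\sum_{n\in\Lambda}\int_{\delta^{-1}\BB}e^{i(\delta p+n)\cdot x}\,
\hat U(x,p+n/\delta)\,dp=\epsilon\cR U .
$$
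The second assertion follows because $\cR N(U)=N(\cR U)$.

(b) Let $U^{(n)}$ be the part of $U$ with frequencies in $\delta^{-1}(\BB+n)$. On this
square $|p|\ge|n|/(2\delta)$. The operator $F_\delta$ fixes $U^{(0)}$ and preserves the
$L^2$ norm of each $U^{(n)}$. Since $\sum_{n\ne0}|n|^{-4}<\infty$, the Cauchy--Schwarz
inequality gives
$$
\|F_\delta U-U\|_{L^2}\le2\sum_{n\ne0}\|U^{(n)}\|_{L^2}
\le C\delta^2\sum_{n\ne0}|n|^{-2}\|U^{(n)}\|_X\le C'\delta^2\|U\|_X .
$$
Finally, $G_\delta-G_0=g_\delta(F_\delta-I)+(g_\delta-g_0)$. By \eqref{res}, the
multiplier $g_\delta$ is uniformly bounded from $L^2(\PP\times\R^2)$ to $X$, and
$g_\delta-g_0$ has norm $\mathcal{O}(\delta)$ on $X$.
\end{proof}

\section{Persistence of reversible solutions}\label{S:rev}

Let $A\in H^2(\R^2,\mathbb{C}^3)$ solve \eqref{cme}. By \eqref{gap} and the algebra
property of Sobolev spaces, $A\in H^s$ for every $s$. The linearization of \eqref{cme} at
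$A$ is the real-linear operator $J:H^2\to L^2$ given by
$$
(Jb)_j=m_j(-i\nabla_y)b_j+\int_\PP\Phi_j\,N'(U_A)U_b\,dx,\qquad
N'(U)Z=\sigma\big(2|U|^2Z+U^2\bar Z\big).
$$

\begin{definition}\label{D:nondeg}
The solution $A$ is non-degenerate if the kernel of $J$ is three-dimensional, with basis
$iA$, $\partial_{y_1}A$, $\partial_{y_2}A$.
\end{definition}

The corresponding two-scale functions are $Z_0=iU_A$, $Z_1=\partial_{y_1}U_A$ and
$Z_2=\partial_{y_2}U_A$.

Each of the constraints \eqref{rev1} and \eqref{rev2} has the form
$\phi(x)=s_l\bar\phi(M_lx)$ for $l=1,2$, where $M_1$ and $M_2=-M_1$ are reflections of
the square. On two-scale functions we put
$$
S_lU(x,y)=s_l\bar U(M_lx,M_ly).
$$

\begin{definition}\label{D:rev}
The solution $A$ is reversible if $S_1U_A=S_2U_A=U_A$ for one of the constraints
\eqref{rev1}, \eqref{rev2}.
\end{definition}

We can now prove the main theorem.

\begin{theorem}\label{T:main}
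Assume \eqref{resonance} and $\beta_2<\Omega<\beta_1$. Let
$A\in H^2(\R^2,\mathbb{C}^3)$ be a non-degenerate reversible solution of \eqref{cme}.
Then there are $C,\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, problem
\eqref{bif} has a localized solution $\Phi$ that satisfies the same reversibility
constraint and the bound
\begin{equation}\label{bound}
\sup_{x\in\R^2}\Big|\Phi(x)-\sum_{j=1}^3A_j(\sqrt\epsilon\,x)\Phi_j(x)\Big|
\le C\epsilon^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $X_S$ be the closed real subspace of $X$ fixed by $S_1$ and $S_2$. It is preserved by
$N$. To see that it is preserved by $G_\delta$, put $\tau f(x)=\bar f(M_lx)$, so that
$\widehat{S_lU}(\cdot,p)=s_l\,\tau\hat U(\cdot,-M_lp)$. The matrix $-M_l$ preserves $\BB$
and $\Lambda$, and since $V_0(M_lx)=V_0(x)$,
$$
e^{in\cdot x}\,\tau=\tau\,e^{-iM_ln\cdot x},\qquad
L_\epsilon(k)\,\tau=\tau\,L_\epsilon(-M_lk).
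$$
Hence $S_l$ commutes with $F_\delta$, with $G_\delta$, and with the limit $G_0$.

We treat the operator $G$ itself as the parameter, and consider the smooth map
$$
X_S\times\mathcal{L}(X_S)\to X_S,\qquad (U,G)\mapsto U+GN(U),
$$
where $\mathcal{L}(X_S)$ is the space of bounded operators on $X_S$. By \eqref{cme}, this
map vanishes at $(U_A,G_0)$. Its derivative in $U$ at that point is $I+K$, where
$K=G_0N'(U_A)$.

The operator $K$ is compact on $X$. Indeed, $KZ=U_b$ with
$$
b_j=m_j(-i\nabla_y)^{-1}\int_\PP\Phi_j\,N'(U_A)Z\,dx .
$$
The integral is a finite sum of terms $q(y)z(y)$. Here $q$ is a product of two of the
functions $A_l,\bar A_l$, and $z\in H^2(\R^2)$ is the integral of $Z$ or $\bar Z$ against
a product of three modes. Since $q$ is bounded and vanishes at infinity, multiplication
by $q$ is compact from $H^2$ to $L^2$ by Rellich's theorem. The operator
$m_j(-i\nabla_y)^{-1}$ is bounded from $L^2$ to $H^2$ by \eqref{gap}.

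The operator $I+K$ is injective on $X_S$. Indeed, if $Z=-KZ$, then $Z=U_b$ with $Jb=0$.
So $Z=c_0Z_0+c_1Z_1+c_2Z_2$ with real $c_l$. The map
$S_1S_2U(x,y)=s_1s_2U(-x,-y)$ fixes $Z_0$ and changes the signs of $Z_1$ and $Z_2$. Thus
$Z\in X_S$ forces $Z=c_0Z_0$. Since $S_1Z_0=-Z_0$, it follows that $Z=0$.

By the Fredholm alternative, $I+K$ is invertible on $X_S$. The Implicit Function Theorem
gives a solution $U$ that depends smoothly on $G$ near $G_0$. Taking $G=G_\delta$ and
using Lemma \ref{L:G}(b), we obtain a solution $U\in X_S$ of \eqref{main-eq} with
\begin{equation}\label{Xbound}
\|U-U_A\|_X\le C\delta .
\end{equation}
By Lemma \ref{L:G}(a), $\Phi=\cR U$ is a localized solution of \eqref{bif}. It is
reversible because $U\in X_S$, and \eqref{bound} follows from \eqref{embed}.
\end{proof}

Theorem \ref{T:main} contains Corollaries 2 and 3 of \cite{DPS}. For
$\phi=\sqrt\epsilon\,\Phi$ the error is $\mathcal{O}(\epsilon)$ in place of
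$\mathcal{O}(\epsilon^{5/6})$. The next two remarks compare the hypotheses.

\begin{remark}\label{R:L2}
{\rm In \cite{DPS} it is assumed that $\jp^q\hat A\in L^1$ for all $q\ge0$. This implies
$A\in H^2$. Indeed, $A$ is then bounded and vanishes at infinity, so \eqref{cme} reads
$A+\mathcal{K}QA=0$, where the matrix $Q_{jl}=\sigma\int_\PP\Phi_j\Phi_l|U_A|^2dx$
vanishes at infinity and $\mathcal{K}={\rm diag}\,m_j(-i\nabla_y)^{-1}$ is a convolution
with integrable Bessel kernels. Write $Q=Q'+Q''$, with $Q'$ compactly supported and $Q''$
uniformly small. The Neumann series for
$A=-(I+\mathcal{K}Q'')^{-1}\mathcal{K}Q'A$ converges in $L^\infty\cap L^2$. Hence
$A\in L^2$, and $A=-\mathcal{K}QA\in H^2$. Also, every $b\in H^2$ with $Jb=0$ lies in all
$H^s$, so it is smooth and $\jp^q\hat b\in L^1$ for all $q$. The kernel assumption of
\cite{DPS} therefore implies Definition \ref{D:nondeg}.}
\end{remark}

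\begin{remark}\label{R:rev}
{\rm Definition 1 of \cite{DPS} is worded for each $A_j$ separately. What is used there
is the symmetry of the sum $\sum_jA_j\Phi_j$, as in Definition \ref{D:rev}. This symmetry
is necessary for $\Phi$ to be reversible. To see this, suppose that \eqref{bound} and one
of the constraints hold along a sequence $\epsilon\to0$. Evaluating the constraint at
points $x_\epsilon\in x+4\pi\Z^2$ with $\delta x_\epsilon\to y$ gives
$S_lU_A(x,y)=U_A(x,y)$ in the limit. Existence and the bound \eqref{bound} hold under any
reading of the definition, by Theorem \ref{T:norev} below.}
\end{remark}

\section{Persistence without reversibility}\label{S:norev}

Without symmetry, the position of the soliton relative to the lattice is an additional
unknown. We find it by a finite-dimensional variational reduction of the type used by
Ambrosetti and Badiale \cite{AB}. The reduced energy is periodic in the position, so it
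always has a critical point.

\begin{theorem}\label{T:norev}
Assume \eqref{resonance} and $\beta_2<\Omega<\beta_1$. Let
$A\in H^2(\R^2,\mathbb{C}^3)$ be any non-degenerate solution of \eqref{cme}. Then, for
all small $\epsilon>0$, equation \eqref{main-eq} has a solution $U\in X$ that satisfies
\eqref{Xbound}. Consequently, \eqref{bif} has a localized solution that satisfies
\eqref{bound}.
\end{theorem}

\begin{proof}
Let $(\cdot,\cdot)$ denote the real $L^2$ inner product, on $\R^2$ or on $\PP\times\R^2$.
Since $\cR U=\cR F_\delta U$, the values $\cR U(x+4\pi l)$, $l\in\Z^2$, are the
unnormalized Fourier coefficients of
$p\mapsto e^{i\delta p\cdot x}\widehat{F_\delta U}(x,p)$ on $\delta^{-1}\BB$. Parseval's
identity, integrated over a period cell in $x$, gives
$4\pi\delta\|\cR U\|_{L^2}=\|F_\delta U\|_{L^2}$. Thus $\cR$ maps $X$ boundedly to
$L^2(\R^2)$, and by Lemma \ref{L:G}(b),
\begin{equation}\label{parseval}
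(4\pi\delta)^2(\cR U,\cR Z)=(U,Z)+\mathcal{O}(\delta^2)\|U\|_X\|Z\|_X .
\end{equation}

For $a\in\R^2$ put $T_aU(x,y)=U(x,y+a)$. Consider the following system for
$(U,c)\in X\times\R^3$:
\begin{equation}\label{bordered}
U+G\Big[N(U)-\sum_{l=0}^2c_lT_aZ_l\Big]=0,\qquad (T_aZ_l,\,U-T_aU_A)=0,\quad l=0,1,2 .
\end{equation}
It depends smoothly on $(U,c,G,a)$, and for $G=G_0$ it has the solution $(T_aU_A,0)$. The
derivative in $(U,c)$ at $(U_A,0,G_0,0)$ is a compact perturbation of the identity. If
$(Z,c)$ lies in its kernel, then $Z=U_b$ with $U_{Jb}=\sum c_lZ_l$, so
$Jb\in\ker J$. Since $J$ is symmetric, $Jb=0$. Hence $c=0$, and the conditions
$(Z_l,Z)=0$ give $Z=0$.

By the Implicit Function Theorem, \eqref{bordered} has a unique solution near $(U_A,0)$
for $(G,a)$ near $(G_0,0)$, and it is smooth in $(G,a)$. Take $G=G_\delta$, let $a$ range
over the square $\Sigma=(-4\pi\delta,4\pi\delta)^2$, and call the solution $(U^a,c^a)$.
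As $\delta\to0$ we have, in $X$ and uniformly on $\Sigma$,
\begin{equation}\label{tangent}
U^a=U_A+\mathcal{O}(\delta),\qquad
(iU^a,\ \partial_{a_1}U^a,\ \partial_{a_2}U^a)\to(Z_0,Z_1,Z_2).
\end{equation}
By Lemma \ref{L:G}(a), the function $\Phi^a=\cR U^a$ satisfies
\begin{equation}\label{forced}
\epsilon^{-1}L_\epsilon\Phi^a+N(\Phi^a)=\sum_{l=0}^2c^a_l\,\cR T_aZ_l .
\end{equation}
Both $\Phi^a$ and, by \eqref{forced}, $\nabla^2\Phi^a$ are $C^1$ functions of $a$ with
values in $L^2$. So $a\mapsto\Phi^a$ is $C^1$ with values in $H^2(\R^2)$. The left side
of \eqref{forced} is the $L^2$ gradient at $\Phi^a$ of the energy
$$
\mathcal{E}(\Phi)=\frac1{2\epsilon}(L_\epsilon\Phi,\Phi)
+\frac\sigma4\int_{\R^2}|\Phi|^4dx .
$$

By \eqref{fold}, $G_\delta$ commutes with $T_d$ for $d\in4\pi\delta\Z^2$. If $a$ and
$a+d$ lie in $\Sigma$, then $(T_dU^a,c^a)$ solves \eqref{bordered} at $a+d$ and is
$\mathcal{O}(\delta)$-close to $(U_A,0)$. By uniqueness $U^{a+d}=T_dU^a$, so that
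$\Phi^{a+d}(x)=\Phi^a(x+d/\delta)$ and $\mathcal{E}(\Phi^{a+d})=\mathcal{E}(\Phi^a)$. A
minimizer $a$ of $\mathcal{E}(\Phi^a)$ over $[-2\pi\delta,2\pi\delta]^2$ is therefore a
minimizer over the open set $\Sigma$, and hence a critical point.

At this point the right side of \eqref{forced} is orthogonal to $\cR\partial_{a_1}U^a$
and $\cR\partial_{a_2}U^a$. It is orthogonal to $\cR(iU^a)$ by the gauge invariance of
$\mathcal{E}$. These are three homogeneous linear equations for $c^a$. By
\eqref{parseval} and \eqref{tangent}, their matrix multiplied by $(4\pi\delta)^2$ tends
to the Gram matrix of $Z_0,Z_1,Z_2$, which is invertible. Thus $c^a=0$ for small
$\delta$, and $U^a$ solves \eqref{main-eq}.
\end{proof}

\section{Extended coupled-mode equations}\label{S:ext}

Theorems 2 and 3 of \cite{DPS} are stated in terms of a truncated system with
remainders. We did not need that system, but both statements follow quickly from
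\eqref{main-eq}. Fix $\frac14<r<\frac12$, and set
$$
\tilde r=\min(4r-1,1-2r),\qquad D_\epsilon=\{p\in\R^2:|p|<\epsilon^{r-1/2}\}.
$$
Functions $\hat B\in L^1(D_\epsilon,\mathbb{C}^3)$ are extended by zero. As in the proof
in \cite{DPS}, they range over a ball of arbitrary fixed radius.

\begin{theorem}\label{T:ext}
Assume \eqref{resonance} and $\beta_2<\Omega<\beta_1$, and let $\varrho>0$. For small
$\epsilon>0$ there is a map $\hat B\mapsto\hat R$ on the ball
$\|\hat B\|_{L^1(D_\epsilon)}\le\varrho$, with
$\|\hat R\|_{L^1(D_\epsilon)}\le C\|\hat B\|_{L^1(D_\epsilon)}$, such that every solution
of
\begin{equation}\label{ext}
m_j(p)\hat B_j(p)+\widehat{N_j(B)}(p)=\epsilon^{\tilde r}\hat R_j(p),\qquad
p\in D_\epsilon,\quad j=1,2,3,
\end{equation}
in this ball yields a localized solution $\Phi$ of \eqref{bif} with
$\sup|\Phi-\cR U_B|\le C\epsilon^{1-2r}$.
\end{theorem}

\begin{proof}
Let $P=P_1+P_2+P_3$, and let $\Pi$ be the projection in $Y$ with symbol
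$\chi_{D_\epsilon}(p)P$. We use the first bound in \eqref{res} inside $D_\epsilon$, where
$(I-P)g_0=0$, and the second bound outside. This gives
$$
\|(I-\Pi)G_\delta\|_{Y\to Y}\le C(\delta+\epsilon^{1-2r})\le C'\epsilon^{1-2r}.
$$
By the contraction principle, the equation $\Psi=-(I-\Pi)G_\delta N(U_B+\Psi)$ has a
unique solution in the unit ball of $Y$, and
$\|\Psi\|_Y\le C\epsilon^{1-2r}\|\hat B\|_{L^1}$. The function $U=U_B+\Psi$ solves
\eqref{main-eq} if and only if $U_B+\Pi G_\delta N(U)=0$, that is,
\begin{equation}\label{reduced}
m_j\hat B_j\Phi_j+m_jP_j\,g_\delta\,\widehat{F_\delta N(U)}=0
\quad\text{on }D_\epsilon,\qquad j=1,2,3 .
\end{equation}
On $D_\epsilon$ we have $m_jP_jg_\delta=P_j+\mathcal{O}(\epsilon^r)$ by \eqref{res}. The
frequencies of $N(U_B)$ lie in $3D_\epsilon\subset\delta^{-1}\BB$, so $F_\delta$ fixes
$N(U_B)$. Hence $\widehat{F_\delta N(U)}-\widehat{N(U_B)}$ has norm at most
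$C\|\Psi\|_Y$ in $L^1(\R^2;L^2(\PP))$. It follows that \eqref{reduced} has the form
\eqref{ext}, with a right side of norm at most
$C(\epsilon^r+\epsilon^{1-2r})\|\hat B\|_{L^1}$. Since $r$ is the mean of $4r-1$ and
$1-2r$, both exponents are at least $\tilde r$. Lemma \ref{L:G}(a) and \eqref{embed} give
the assertions about $\Phi=\cR U$.
\end{proof}

\begin{corollary}
Let $A$ be as in Theorem \ref{T:main} or Theorem \ref{T:norev}, and let
$\varrho>\|\hat A\|_{L^1}$. For small $\epsilon>0$, system \eqref{ext} has a solution
with $\|\hat B-\hat A\|_{L^1(D_\epsilon)}\le C\epsilon^{1/2}\le C\epsilon^{\tilde r}$.
\end{corollary}

\begin{proof}
Let $U$ be the solution of \eqref{main-eq} constructed there, and define $B$ by
$U_B=\Pi U$. The estimate follows from \eqref{Xbound} and \eqref{embed}. The same two
bounds show that $\|(I-\Pi)U\|_Y\to0$ as $\epsilon\to0$. By uniqueness
$(I-\Pi)U=\Psi$, so \eqref{reduced} holds.
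\end{proof}

\begin{remark}
{\rm The algebraic coupled-mode equations for $4\pi$-periodic solutions
\cite[Theorem 1]{DPS} need only Lemma \ref{L:modes}, and $\Omega$ may be arbitrary. For
constant $A$ in a bounded subset of $\mathbb{C}^3$, put $\Phi=U_A+\Psi$ with $P\Psi=0$,
and invert $L_0(0)$ on the range of $I-P$. The equation
$\Psi=-\epsilon L_0(0)^{-1}(I-P)[(V_0-\Omega)\Phi+N(\Phi)]$ is a contraction in the
algebra $H^2(\PP)$. Its solution is analytic in $\epsilon$ and of size
$\mathcal{O}(\epsilon|A|)$. Projecting \eqref{bif} onto $\Phi_j$ then gives
$m_j(0)A_j+N_j(A)=\mathcal{O}(\epsilon|A|)$.}
\end{remark}

\section{Possible generalizations}\label{S:gen}

We close by recording where the special features of the problem were used. The
extensions suggested here are not worked out.

{\em Non-separable potentials and other band edges.} Separability served only to locate
the resonant modes and to find the Hessians of their bands. The proof of Lemma
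\ref{L:res} needs a bounded periodic potential and finitely many simple band extrema with
definite Hessians. Their quasi-momenta must be rational, so that the modes live on a
common torus. No estimate on products of high Bloch modes appears. Such an estimate was
the obstacle to non-separable potentials named in \cite[Section 8]{DPS}.

{\em Other dimensions.} In Sections \ref{S:twoscale} and \ref{S:rev}, the estimates
depend on the dimension through the embedding $H^2\subset L^\infty$ and the convergence
of $\sum_{n\ne0}|n|^{-4}$. Both hold in dimensions up to three.

{\em Time-dependent solutions.} The finite-time approximation result of
\cite[Section 7]{DPS} is independent of the persistence theorem, and the present method
does not address it.

\end{document}
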